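\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,times,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Catching Up and Looking Ahead: A Short Proof for\\ Online Joint Replenishment with Holding and Backlog Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moseley, Niaparast and Ravi proved that the online Joint Replenishment Problem with holding and backlog costs has a deterministic polynomial-time $30$-competitive algorithm. We give a short, elementary proof of their theorem. It achieves ratio $7$ and lets each request have its own cost functions. We simulate independent copies of a single-item algorithm, one for the joint cost and one for each item, and merge their schedules online with one alarm clock. The optimum enters only through a single-item charging lemma, and no linear program or outside result is used. In an appendix we couple the copies and lower the ratio to $(7+\sqrt5)/2<4.62$. The best earlier ratio we know of is $5$.
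\end{abstract}

\section{Introduction}

In the \emph{Joint Replenishment Problem} (JRP), a retailer decides when to place orders and which items to put in each. Combining demands in one order saves fixed costs, but then some of the demands are met at the wrong time.

\paragraph{Offline JRP.}
Classically, all demands are known in advance. Each order has a joint cost and a further fixed cost for each item it contains. A demand met early pays for holding, and a demand met late pays for backlog.

\paragraph{Online JRP with holding and backlog.}
Moseley, Niaparast and Ravi~\cite{MNR} introduced the version in which demands are revealed over time and may be met either early or late. We state it with request-dependent costs, since this does not lengthen the proof.

\begin{problem}[Online JRP]\label{prob}
A two-level tree has a root $r$ and one leaf for each item. Every node $u$ has a cost $c(u)\ge0$. Finitely many requests arrive online. Request $\rho$ is revealed at its arrival time $a_\rho$, with its item, a deadline $d_\rho\ge a_\rho$, and two functions on $[a_\rho,\infty)$:
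\begin{itemize}
\item a holding cost $h_\rho$, which is non-increasing and is zero from $d_\rho$ on;
\item a backlog cost $b_\rho$, which is zero up to $d_\rho$, continuous, non-decreasing and unbounded.
\end{itemize}
A \emph{service} that includes a set $U$ of items costs $c(r)+c(U)$, where $c(U)=\sum_{v\in U}c(v)$. It may satisfy any requests for these items that have arrived. Satisfying $\rho$ at time $t$ costs $f_\rho(t)=h_\rho(t)+b_\rho(t)$. The goal is to satisfy all requests at minimum total cost. We write $\OPT$ for the offline minimum.
\end{problem}

The model of~\cite{MNR} is the \emph{linear case}, where $h_\rho(t)=h\cdot(d_\rho-t)^+$ and $b_\rho(t)=b\cdot(t-d_\rho)^+$.\footnote{Here $b>0$, as is implicit in~\cite{MNR}, where only backlog triggers a service. If $b=0$, one service after the last deadline is optimal. Remark~\ref{rem:hard} covers $b=\infty$.} Their main theorem gives a deterministic polynomial-time $30$-competitive algorithm for it. Our running times also refer to the linear case. They hold in general given an oracle that evaluates costs and finds the first time at which a sum of backlog functions reaches a given value.

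\subsection{Solution Approaches and Our Contribution}

The earlier algorithms treat the two levels of the tree together. In~\cite{MNR}, backlog first pays for an item and then overflows to the root. A service is built in four phases, and the analysis fits a dual solution with three charging routines whose overlaps must be bounded. Azar and Lewkowicz~\cite{AL} keep the four phases, compare directly with the optimum, and obtain ratio $16$ for request-dependent costs. Shmoys, Suriyanarayana and Umboh~\cite{SSU} obtain ratio $5$ for such costs with a primal-dual algorithm that maintains a wavefront dual solution.\footnote{We did not have access to the text of~\cite{SSU}, and describe it from our recollection of its abstract. No proof here depends on it.}

We show that the two levels can be handled separately. The starting point is the single-item case.

\begin{theorem}\label{thm:single}
With one item, Problem~\ref{prob} admits a deterministic polynomial-time algorithm of competitive ratio $3$.
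\end{theorem}

Merging copies of that algorithm gives our main result, which contains the main theorem of~\cite{MNR}.

\begin{theorem}\label{thm:main}
Problem~\ref{prob} admits a deterministic polynomial-time algorithm of competitive ratio $7$.
\end{theorem}

One copy sees every request and only the joint cost. Each item has a copy that sees only its own requests and its own cost. The copies ignore one another and the real services, so the single-item analysis applies to each of them unchanged. Whenever the root copy orders, we make a real service. It \emph{catches up} on the items whose copies have ordered since the last service, and it \emph{looks ahead} to the items whose copies will order next, within a budget of $c(r)$. An alarm is set for the first item that does not fit. If the alarm rings, the item copies have spent more than $c(r)$ in the meantime, which pays for another service. The analysis of this merging rule never refers to the optimum.

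Several ingredients are borrowed. The single-item algorithm, and the sets of requests charged in its analysis, come from~\cite{MNR}. The order by virtual deadlines, needed only for request-dependent costs, comes from~\cite{AL,SSU}. Splitting the problem into single-level problems that each carry half of the request costs is the offline technique of Stauffer, Massonnet, Rapine and Gayon~\cite{SMRG,GMRS}. A budgeted look-ahead over the items appears in~\cite{BKLMS,BBCJNS,MNR}. Our contribution is the rule that merges the single-level schedules online, and the short analysis that it allows.

\subsection{Related Work}

\paragraph{Offline Approximation Ratios.}
Levi, Roundy and Shmoys~\cite{LRS} gave a primal-dual $2$-approximation, and Bienkowski et al.~\cite{BBCJNS} reached $1.791$. The combinatorial $2$-approximation of~\cite{SMRG,GMRS} is the closest to our approach. It recombines single-level schedules that are known in full.

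\paragraph{Online Competitive Ratios.}
With backlog costs alone, the single-item problem is TCP acknowledgment, whose deterministic ratio is $2$~\cite{DGS}. For many items, Buchbinder et al.~\cite{BKLMS} achieve $3$, and no deterministic algorithm beats $2.754$~\cite{BBCJNS}. With both kinds of cost and one item, ratio $3$ is proved in~\cite{MNR} for the linear case. For request-dependent costs, \cite{AL} achieves $4$ and~\cite{SSU} achieves $1+\varphi$, where $\varphi$ is the golden ratio. Theorem~\ref{thm:single} is therefore not a new bound; what we need is the lemma behind it.

\section{Warm Up: Single-Item Case}

\subsection{Algorithm}

Algorithm~\ref{alg:single} has a budget parameter $s\ge0$. Since we will later simulate it, we say that it \emph{fires} when it makes a service, and that it \emph{clears} the requests it satisfies. A request is \emph{pending} from its arrival until it is cleared. Arrivals at time $t$ are processed before any firing at $t$. The \emph{virtual deadline} of $\rho$ at time $t$ is
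\[
e_\rho(t)=\min\{x\ge d_\rho : b_\rho(x)\ge h_\rho(t)\}.
\]
In the linear case, sorting by virtual deadline is the same as sorting by deadline.

\begin{algorithm}[H]
\caption{Single item, with budget $s$}\label{alg:single}
\begin{itemize}
\item \textbf{Backlog Phase.} Fire as soon as, at the current time $t$, the set $B$ of pending requests with $d_\rho\le t$ is nonempty and $\sum_{\rho\in B}b_\rho(t)=s$. Clear $B$.
\item \textbf{Holding Phase.} Start with $H=\emptyset$, and scan the other pending requests in non-decreasing order of $e_\rho(t)$. Add each one to $H$ if this keeps $\sum_{q\in H}h_q(t)\le s$, and skip it otherwise. Clear $H$.
\end{itemize}
\end{algorithm}

Backlog costs start at zero and grow continuously without bound, so every request is eventually cleared. Each firing clears at least one request, pays $s$ for backlog, and pays at most $s$ for holding.

\subsection{Analysis}

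\begin{lemma}\label{lem:charge}
Suppose Algorithm~\ref{alg:single} fires $N$ times. Let $X$ be a finite set of times, and assign to each request $\rho$ a time $x_\rho\in X$ with $x_\rho\ge a_\rho$. Then
\[
sN\le s|X|+\sum_\rho f_\rho(x_\rho).
\]
\end{lemma}

\begin{proof}
Consider a firing at time $t$, and let $B$ be the set cleared in its Backlog Phase. Let $p$ be the time of the previous firing, and let $H$ be the set cleared in the Holding Phase at $p$. For the first firing, take $p=-\infty$ and $H=\emptyset$. The intervals $(p,t]$ of different firings are disjoint, and so are their sets $H\cup B$. It therefore suffices to show that if $X$ misses $(p,t]$, then $\sum_{\rho\in H\cup B}f_\rho(x_\rho)\ge s$.

This is clear if $f_\rho(x_\rho)\ge b_\rho(t)$ for all $\rho\in B$. So take $\rho\in B$ with $f_\rho(x_\rho)<b_\rho(t)$. Then $x_\rho<t$, and hence $a_\rho\le x_\rho\le p$. Thus $\rho$ was pending at $p$ and was skipped. Also $h_\rho(p)\le h_\rho(x_\rho)<b_\rho(t)$, so $e_\rho(p)\le t$.

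Let $Q$ consist of $\rho$ and the requests added to $H$ before $\rho$ was scanned. Because $\rho$ was skipped, $\sum_{q\in Q}h_q(p)>s$. Each $q\in Q$ has $e_q(p)\le t$, and so $b_q(t)\ge h_q(p)$. Whether $x_q\le p$ or $x_q>t$, monotonicity now gives $f_q(x_q)\ge h_q(p)$. Summing over $Q\subseteq H\cup B$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $s$ be the cost of a service. Algorithm~\ref{alg:single} pays at most $3sN$, and Lemma~\ref{lem:charge}, applied to an optimal schedule, gives $sN\le\OPT$. There is at most one firing per request, and each needs only sorting and solving a piecewise linear equation.
\end{proof}

\section{Online JRP with Multiple Items}

\subsection{Algorithm}

For every node $u$ we simulate a copy $A_u$ of Algorithm~\ref{alg:single} with budget $2c(u)$. The root copy $A_r$ receives all requests, and the copy $A_v$ of an item $v$ receives the requests for $v$. A request stays pending in a copy until that copy clears it, whatever happens elsewhere. We call a request \emph{released} once at least one of its two copies has cleared it.

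At each time $t$ the copies act first. After they have acted, let $m_t(v)>t$ be the time at which $A_v$ would next fire if no more requests arrived. Set $m_t(v)=\infty$ if nothing is pending in $A_v$. When $m_t(v)$ is finite, we have two facts:
\begin{itemize}
\item[(F1)] $A_v$ fires at some time in $(t,m_t(v)]$, since new arrivals can only bring the next firing forward.
\item[(F2)] The requests still pending in $A_v$ at time $t$ have total backlog cost $2c(v)$ at time $m_t(v)$.
\end{itemize}

\begin{algorithm}[H]
\caption{Multiple items}\label{alg:multi}
\smallskip
The alarm is initially off. At each time $t$ at which $A_r$ fires or the alarm rings, make one service.
\begin{itemize}
\item \textbf{Catch-Up Phase.} Include every item whose copy has fired since the previous service.
\item \textbf{Look-Ahead Phase.} Sort the items with finite $m_t(v)$ in non-decreasing order of $m_t(v)$. Include the longest prefix of total cost at most $c(r)$. Reset the alarm to $m_t(w)$, where $w$ is the first item after the prefix. If there is no such item, turn the alarm off.
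\end{itemize}
The service satisfies all released, unsatisfied requests for the included items.
\smallskip
\end{algorithm}

\subsection{Notation}

Let $t_1<t_2<\cdots$ be the service times, counting services that satisfy nothing, and put $t_0=-\infty$. Let $C_i$ be the set of items whose copies fire in $(t_{i-1},t_i]$, and let $P_i$ be the prefix chosen at $t_i$. Service $i$ includes the items in $C_i\cup P_i$. Let $N_u$ be the number of firings of $A_u$. We compare both the optimum and the algorithm with
\[
L=c(r)N_r+\sum_{v}c(v)N_v,
\]
where $v$ ranges over the items. Together, the copies pay $2L$ for backlog and at most $2L$ for holding.

\subsection{Lower Bound on the Optimum}

\begin{lemma}\label{lem:lower}
$L\le\OPT$.
\end{lemma}

\begin{proof}
Suppose an optimal schedule pays $J$ in joint costs, $I_v$ in item costs for $v$, and $W_v$ in holding and backlog costs on the requests for $v$. Apply Lemma~\ref{lem:charge} to $A_r$ with the times of all its services, and to $A_v$ with the times of its services that include $v$. This gives
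\[
2c(r)N_r\le 2J+\sum_vW_v
\qquad\text{and}\qquad
2c(v)N_v\le 2I_v+W_v\quad\text{for each }v.
\]
The sum of these inequalities is $2L\le2\,\OPT$.
\end{proof}

\subsection{Cost of the Algorithm}

\begin{lemma}\label{lem:service}
Algorithm~\ref{alg:multi} makes at most $N_r+\sum_vN_v$ services, and their total cost is at most $3L$.
\end{lemma}

\begin{proof}
Service $i$ costs at most $2c(r)+c(C_i)$. If $A_r$ does not fire at $t_i$, then $t_i$ is the alarm time $m_{t_{i-1}}(w)$. By (F1), $P_{i-1}\cup\{w\}\subseteq C_i$. Hence $c(C_i)>c(r)$, and the service costs at most $3c(C_i)$. The lemma follows because $\sum_i|C_i|\le\sum_vN_v$ and $\sum_ic(C_i)\le\sum_vc(v)N_v$.
\end{proof}

\begin{lemma}\label{lem:requests}
Algorithm~\ref{alg:multi} satisfies every request. It pays at most $2L$ for holding and at most $2L$ for backlog.
\end{lemma}

\begin{proof}
No request is satisfied before it is released, so its holding cost is at most its holding cost in the copy that released it. This proves the bound for holding.

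Now let $\rho$ be a request for $v$, cleared by $A_r$ at time $\sigma$ and by $A_v$ at time $\tau$. There is a service at $\sigma$.

\emph{Case 1: $\tau\le\sigma$.} The first service at or after $\tau$ catches up on $v$, so $\rho$ is satisfied by time $\sigma$. The total backlog cost of these requests is thus at most that of $A_r$, which is $2c(r)N_r$.

\emph{Case 2: $\sigma<\tau$.} Let $t_i\ge\sigma$ be the last service time strictly before $\tau$. At $t_i$, the request $\rho$ is released and is still pending in $A_v$, so $m_{t_i}(v)$ is finite. If $v\in P_i$, then $\rho$ is satisfied by time $t_i$. Otherwise the alarm is set to at most $m_{t_i}(v)$. Then there is a next service, $\tau\le t_{i+1}\le m_{t_i}(v)$, and that service catches up on $v$. Either way, $\rho$ is satisfied by time $m_{t_i}(v)$.

Group the requests of Case~2 by the pair $(v,i)$. By (F2), each group has backlog cost at most $2c(v)$. Since the firing time $\tau$ determines $i$, item $v$ has at most $N_v$ groups. So Case~2 contributes at most $\sum_v2c(v)N_v$.
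\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Lemmas~\ref{lem:lower}, \ref{lem:service} and~\ref{lem:requests}, Algorithm~\ref{alg:multi} satisfies all requests at cost at most
\[
3L+2L+2L\le7\,\OPT.
\]
It is deterministic and uses only requests that have arrived. With $k$ requests there are at most $2k$ firings, and hence at most $2k$ services. Each service solves one piecewise linear equation per item and sorts the items, so the running time is polynomial.
\end{proof}

\begin{remark}\label{rem:hard}
The proof also covers hard deadlines, that is, $b=\infty$. Let a copy fire at its earliest pending deadline, and put $e_\rho(t)=d_\rho$. In Lemma~\ref{lem:charge}, take any $\rho\in B$. If a feasible schedule misses $(p,t]$, then $x_q\le p$ whenever $d_q\le t$. So $\rho$ was skipped at $p$, and the schedule pays more than $s$ on $Q$ as before. The proof of Lemma~\ref{lem:requests} shows that each request is satisfied by time $\sigma$ or by time $m_{t_i}(v)$, and neither exceeds its deadline.
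\end{remark}

\section{Conclusion}

A constant ratio for Online JRP follows from one single-item lemma and an online rule for merging schedules. The best deterministic ratio lies between $2.754$~\cite{BBCJNS} and the $4.62$ of Appendix~\ref{app}. For trees of depth $D$, ratio $2D$ is known with backlog costs alone~\cite{ACKPZ}, and a randomized ratio with further logarithmic factors is known for non-monotone costs~\cite{AI}. It would be interesting to know whether one copy per node can give ratio $O(D)$ with both holding and backlog.

\appendix
\section{A Ratio Below 5}\label{app}

This appendix is not needed for Theorem~\ref{thm:main}. We doubled the budgets above because two copies may charge the same request. A shared record of what has been charged removes this loss. Let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}
Problem~\ref{prob} admits a deterministic polynomial-time algorithm of competitive ratio $3+\varphi<4.62$.
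\end{theorem}

\paragraph{Algorithm.}
Each request has a \emph{credit} $\alpha_\rho$, initially $0$, shared by its two copies. Clearing $\rho$ at time $t$ now also raises $\alpha_\rho$ to $\max\{\alpha_\rho,f_\rho(t)\}$. At each instant the copies act one at a time, and $A_u$ works as follows.
\begin{itemize}
\item \textbf{Backlog Phase.} Fire as soon as the set $B$ of pending requests with $d_\rho\le t$ is nonempty and $\sum_{\rho\in B}(b_\rho(t)-\alpha_\rho)^+=c(u)$. Clear $B$, which adds exactly $c(u)$ credit.
\item \textbf{Holding Phase.} With a further budget of $c(u)$ credit, clear pending requests in non-decreasing order of $e_\rho(t)$. If the remaining budget cannot clear the next request, add it to that request's credit, leave the request pending, and stop.
\end{itemize}
Each firing clears a request, so credits change only finitely often, and both copies eventually clear every request.

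Run Algorithm~\ref{alg:multi} on these copies with look-ahead budget $\varphi c(r)$. Compute $m_t(v)$ assuming no further arrivals and no further firings of $A_r$. Then (F1) holds provided $A_r$ does not fire in $(t,m_t(v)]$. Since credits only grow, (F2) becomes
\begin{equation}\label{eq:F2}
\sum_{\rho\text{ still pending in }A_v\text{ at }t}\bigl(b_\rho(m_t(v))-\bar\alpha_\rho\bigr)^+\le c(v),
\end{equation}
where $\bar\alpha_\rho$ is the final credit of $\rho$. Define $L$, $C_i$ and $P_i$ as before.

\begin{proof}
\emph{Lower bound.} Fix an optimal schedule, and let it satisfy $\rho$ at time $x_\rho$. Call an increase of $\alpha_\rho$ \emph{covered} if the new value is at most $f_\rho(x_\rho)$. The covered increases add up to at most $\sum_\rho f_\rho(x_\rho)$.

Consider a firing of $A_u$ at $t$, and let $p$ be the time of the previous firing of $A_u$, or $-\infty$. If the optimum pays for node $u$ in $(p,t]$, charge $c(u)$ to that payment. If not, and all increases in the Backlog Phase at $t$ are covered, charge $c(u)$ to them. In the remaining case, some $\rho\in B$ has $f_\rho(x_\rho)<b_\rho(t)$. As in Lemma~\ref{lem:charge}, $\rho$ was left pending at $p$, and $e_\rho(p)\le t$. So the Holding Phase at $p$ spent its whole budget on requests $q$ with $e_q(p)\le t$. It raised their credits to at most $h_q(p)\le f_q(x_q)$. These increases are covered, and we charge $c(u)$ to them. Nothing is charged twice, so $L\le\OPT$.

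\emph{Request costs.} Each firing of $A_u$ adds at most $2c(u)$ credit, so $\sum_\rho\bar\alpha_\rho\le2L$. The two cases of Lemma~\ref{lem:requests} still show that $\rho$ is satisfied, at some time $y\ge\min\{\sigma,\tau\}$. If $y\le\max\{\sigma,\tau\}$, then
\[
f_\rho(y)\le\max\{f_\rho(\sigma),f_\rho(\tau)\}\le\bar\alpha_\rho.
\]
Otherwise we are in Case~2, with $v\in C_{i+1}\setminus P_i$ and $y=t_{i+1}\le m_{t_i}(v)$. Here $f_\rho(y)$ equals either $h_\rho(y)\le h_\rho(\sigma)\le\bar\alpha_\rho$ or $b_\rho(y)$. By~\eqref{eq:F2}, the cost of group $(v,i)$ exceeds its credits by at most $c(v)$. The request costs thus total at most $2L+\sum_{i\ge2}c(C_i\setminus P_{i-1})$.

\emph{Total cost.} Apart from the term $2L$, assign to each service $i\ge2$ the amount
\[
c(r)+c(C_i)+c(P_{i-1})+c(C_i\setminus P_{i-1}).
\]
Assign to service $1$ the amount $c(r)+c(C_1)$ plus the cost of the last prefix. This accounts for all remaining costs. If $A_r$ fires at $t_i$, as it does for $i=1$, the amount is at most $(1+\varphi)c(r)+2c(C_i)$. Otherwise $A_r$ does not fire in $(t_{i-1},t_i]$, and (F1) gives $P_{i-1}\subseteq C_i$ and $c(C_i)>\varphi c(r)$. The amount is then at most $(2+1/\varphi)c(C_i)=(1+\varphi)c(C_i)$.

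The amounts sum to at most $(1+\varphi)L$, so the algorithm pays at most $(3+\varphi)L\le(3+\varphi)\OPT$. The number of firings and services is bounded as in Theorem~\ref{thm:main}, and each takes polynomially many arithmetic operations.
\end{proof}

\end{document}
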